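\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\def\Z{\mathbf{Z}}
\def\Ftwo{\mathbf{F}_2}
\def\cO{\mathcal{O}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\N{\mathbf{N}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\Frob{\mathrm{Frob}}
\def\ur{\mathrm{ur}}
\def\res{\mathrm{res}}
\def\cores{\mathrm{cor}}
\def\tr{\mathrm{tr}}

\title[Raising the 2-Selmer rank by twisting at two primes]
{Raising the 2-Selmer rank of an elliptic curve\\ by twisting at two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yu's theorem that every elliptic curve $E$ over a number field has infinitely many quadratic twists whose $2$-Selmer rank exceeds that of $E$ by exactly $2$. One argument covers all Galois actions on $E[2]$, and it exhibits the new Selmer classes. Its global inputs are quadratic reciprocity and Dirichlet's theorem on primes in progressions.
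\end{abstract}

\maketitle

\section*{Introduction}

Fix a number field $K$ and an elliptic curve $E/K$. For $d\in K^\times/(K^\times)^2$, write $E^d$ for the twist of $E$ by the quadratic character of $K(\sqrt d)/K$, and put
$$
r_2(E^d):=\dim_{\Ftwo}\Sel_2(E^d),\qquad A_E:=\{r_2(E^d): d\in K^\times\}.
$$
Can one always raise $r_2$ by twisting, and control the size of the step?

Mazur and Rubin \cite{MR} studied $A_E$ by altering the local conditions of the Selmer group at suitable primes, chiefly when $E(K)[2]=0$. Klagsbrun \cite{Kl} treated curves with $E(K)[2]\cong\Z/2\Z$ and no cyclic $4$-isogeny over $K$. The answer for all curves is the main theorem of \cite{Yu17}.

\begin{introthm}[Yu]\label{main}
For every $K$ and every $E/K$, the equality $r_2(E^d)=r_2(E)+2$ holds for infinitely many $d\in K^\times/(K^\times)^2$.
\end{introthm}

Since a twist of a twist is again a twist, iteration gives the following.

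\begin{introthm}[Yu]\label{iterate}
If $r\in A_E$, then $r+2k\in A_E$ for all $k\ge0$. In particular, if the elements of $A_E$ all have the same parity, then $A_E=\min A_E+2\Z_{\ge0}$.
\end{introthm}

The proof in \cite{Yu17} has two cases. When $E(K)[2]\ne0$, Poitou--Tate duality shows that a certain twist raises $r_2$ by at most $2$. Kramer's parity theorem \cite{Kr,KMR} shows that the increase is even, and a rational point of order $2$ shows that it is positive. When $E(K)[2]=0$, the result is taken from \cite[Proposition 6.6]{Yu16}, where the tools include metabolic spaces and the quadratic forms attached to Heisenberg groups. Recent work of Kim and Yu \cite{KY}, which controls the Cassels--Tate pairing along with $r_2$, also separates these cases and relies on duality and parity.

We prove Theorem \ref{main} without a division into cases, and without Poitou--Tate duality, a parity theorem, or quadratic forms on cohomology. Let $M:=K(E[4])$ and $G:=\Gal(M/K)$. Let $\Sigma$ be any finite set of places of $K$ that includes the infinite places, the primes dividing $2$, and the bad primes of $E$. We show the following (see Theorem \ref{twist}).

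\begin{introthm}\label{precise}
There are prime elements $\pi_1,\pi_2\in\cO_M$, above distinct primes of $K$ that lie outside $\Sigma$ and split completely in $M$, such that $d=\N_{M/K}(\pi_1\pi_2)$ satisfies
$$
\Sel_2(E^d)\cong\Sel_2(E)\oplus E[2].
$$
\end{introthm}

The new classes are corestrictions from $M$. Their local behaviour depends on the quadratic residue symbols of a prime element modulo its own conjugates. These are the \emph{spins} of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}, who related them to $2$-Selmer ranks of prime twists. Smith \cite[Section 4]{Sm} describes Selmer groups of twists through spins and symbols in great generality. Dirichlet's theorem does not let us prescribe spins, but the pigeonhole principle provides two primes whose spins cancel. This device goes back to Shafarevich. See \cite[proof of Theorem 13]{SW}, where it is also combined with corestriction, and compare the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}. What we add is that the cancellation leaves one symbol free, that of $\pi_2$ modulo $\pi_1$, and that a $2\times2$ determinant selects a value of it for which the rank grows by exactly $2$.

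\section{Preliminaries}

We identify $E^d[2]$ with $E[2]$. For each place $v$ of $K$, an embedding $\overline K\hookrightarrow\overline{K_v}$, which we may choose freely, gives $G_{K_v}\subset G_K$ and a restriction map $\res_v$. A local class is \emph{unramified} if it vanishes on the inertia group, and such classes form the subgroup $H^1_\ur(K_v,E[2])$.

If $E[2]$ is rational over a field $L\supset K$, Kummer theory gives
$$
H^1(L,E[2])=\Hom(G_L,E[2])=L^\times/(L^\times)^2\otimes E[2].
$$
Here $a\otimes P$ sends $\tau\in G_L$ to $0$ if $\tau$ fixes $\sqrt a$, and to $P$ otherwise. If $L$ is a local field of odd residue characteristic, with uniformizer $\pi$ and nonsquare unit $u$, then
\begin{equation}\label{split}
H^1(L,E[2])=(u\otimes E[2])\oplus(\pi\otimes E[2]),
\end{equation}
and the first summand is the unramified subgroup.

\begin{defn}
Let $\alpha_v(d)\subset H^1(K_v,E[2])$ be the image of $E^d(K_v)/2E^d(K_v)$ under the Kummer map. Then
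$$
\Sel_2(E^d):=\{x\in H^1(K,E[2]):\res_v(x)\in\alpha_v(d)\text{ for all }v\}.
$$
\end{defn}

The two lemmas of this section are standard. The use of $E[4]$ in the first follows \cite[Lemma 3.1]{Yu17}.

\begin{lem}\label{local}
Let $v\notin\Sigma$ and $d\in K^\times$.
\begin{enumerate}
\item If $d$ is a unit at $v$, then $\alpha_v(d)=H^1_\ur(K_v,E[2])$.
\item If $d$ is a uniformizer at $v$ and $v$ splits completely in $M$, then $\alpha_v(d)=d\otimes E[2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $2$ is bijective on a subgroup of finite index in $E^d(K_v)$ \cite[VII.6.3]{Sil}, so $|\alpha_v(d)|=|E(K_v)[2]|$. In (i), $E^d$ has good reduction at $v\nmid 2$, so its Kummer classes are unramified. The group $H^1_\ur(K_v,E[2])\cong E[2]/(\Frob_v-1)E[2]$ also has order $|E(K_v)[2]|$, which proves (i).

In (ii), let $P\in E[2]$ and write $P=2Q$ with $Q\in E[4]\subset E(K_v)$. The Kummer class of $P$ on $E^d$ is $\tau\mapsto(\tau\sqrt d/\sqrt d)\,Q-Q$, which is $d\otimes P$. These four classes are distinct, so they fill $\alpha_v(d)$.
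\end{proof}

\begin{defn}
For $a\in M^\times$ and $P\in E[2]$, put
$$
c(a,P):=\cores_{M/K}(a\otimes P)\in H^1(K,E[2]).
$$
\end{defn}

\begin{lem}\label{corestriction}
Let $v$ be a place of $K$.
\begin{enumerate}
\item If $a$ is a square at every place above $v$, then $\res_v\,c(a,P)=0$.
\item If $v\notin\Sigma$ and $a$ is a unit at every place above $v$, then $\res_v\,c(a,P)$ is unramified.
\item If $v$ splits completely in $M$, so that $M\subset K_v$, then
$$
\res_v\,c(a,P)=\sum_{\sigma\in G}\sigma a\otimes\sigma P.
$$
\end{enumerate}
\end{lem}

\begin{proof}
The conjugate of $a\otimes P$ by $\sigma$ is $\sigma a\otimes\sigma P$. By the double coset formula \cite[Chapter I, \S5]{NSW}, the restriction of $c(a,P)$ to a closed subgroup $D\subset G_K$ is
$$
\sum_{\sigma\in D\backslash G_K/G_M}\cores_{D\cap G_M}^{D}\bigl((\sigma a\otimes\sigma P)|_{D\cap G_M}\bigr).
$$
Every term vanishes if we take $D=G_{K_v}$ in (i), or the inertia group in (ii). For (iii), take $D=G_{K_v}\subset G_M$.
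\end{proof}

\section{Choosing a pair of primes}

We use two classical theorems about the number field $M$.
\begin{itemize}
\item \emph{Quadratic reciprocity} \cite[VI.8.1]{Neu}. For $a,b\in M^\times$, the quadratic Hilbert symbols satisfy $\prod_w(a,b)_w=1$, where $w$ runs over the places of $M$.
\item \emph{Dirichlet's theorem} \cite[VII.13.2]{Neu}. If $\beta\in\cO_M$ is prime to a nonzero ideal $\m$, then infinitely many prime ideals of degree one have a totally positive generator congruent to $\beta$ modulo $\m$. (The primes in a ray class have positive density, and those of higher degree have density zero.)
\end{itemize}

\begin{defn}
Call $\pi\in\cO_M$ \emph{admissible} if it is a square at every place above $\Sigma$, and $(\pi)$ is a prime ideal above a prime $\q\notin\Sigma$ that splits completely in $M/K$. For $b\in M^\times$ of even valuation at $(\pi)$, define $[b/\pi]\in\Ftwo$ to be $0$ if $b$ is a square in the completion at $(\pi)$, and $1$ otherwise.
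\end{defn}

If $\pi$ is admissible, then its conjugates $\sigma\pi$, for $\sigma\in G$, are admissible and generate distinct ideals. Moreover $[\sigma b/\sigma\pi]=[b/\pi]$.

\begin{lem}\label{recip}
Let $\pi$ be admissible.
\begin{enumerate}
\item If $b\in M^\times$ has even valuation at all primes not above $\Sigma$, then $[b/\pi]=0$.
\item If $\pi'$ is admissible, $\sigma\in G$ and $(\sigma\pi')\ne(\pi)$, then $[\sigma\pi'/\pi]=[\sigma^{-1}\pi/\pi']$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $b\in M^\times$ has even valuation at $(\pi)$. The symbol $(b,\pi)_w$ equals $(-1)^{[b/\pi]}$ at $w=(\pi)$. It is trivial above $\Sigma$, where $\pi$ is a square, and at every other $w$ where $b$ has even valuation. The product formula now gives (i). Taking $b=\sigma\pi'$, it gives $[\sigma\pi'/\pi]=[\pi/\sigma\pi']$, and applying $\sigma^{-1}$ to the last symbol gives (ii).
\end{proof}

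\begin{prop}\label{pair}
There are admissible elements $\pi_1,\pi_2$ above distinct primes of $K$, and a function $s:G\to\Ftwo$, such that
\begin{enumerate}
\item $[\sigma\pi_j/\pi_i]=s(\sigma)$ for all $i,j\in\{1,2\}$ and $\sigma\in G$ with $(j,\sigma)\ne(i,1)$;
\item the endomorphism $B:=\sum_{\sigma\in G}s(\sigma)\sigma$ of $E[2]$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
We first attach a function $s_\pi:G\to\Ftwo$ to every admissible $\pi$. For $\sigma\ne1$ let $s_\pi(\sigma):=[\sigma\pi/\pi]$, so that $s_\pi(\sigma)=s_\pi(\sigma^{-1})$ by Lemma \ref{recip}(ii). Put
$$
X:=\sum_{\sigma\ne1}s_\pi(\sigma)\sigma\in\End(E[2]).
$$
Every $\gamma\in\mathrm{GL}_2(\Ftwo)$ has $\tr(\gamma)=\tr(\gamma^{-1})$, and $\tr(\gamma)=0$ if $\gamma^2=1$. Pairing $\sigma$ with $\sigma^{-1}$ therefore shows that $\tr(X)=0$. Hence
$$
\det(X+1)=\det(X)+\tr(X)+1=\det(X)+1,
$$
and we define $s_\pi(1)$ to be the element of $\Ftwo$ for which $X+s_\pi(1)$ is invertible.

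Next we choose admissible $\rho_1,\rho_2,\ldots$ in turn, above distinct primes of $K$, with
\begin{equation}\label{sequence}
[\sigma\rho_n/\rho_m]=s_{\rho_m}(\sigma)\qquad\text{for all $m<n$ and $\sigma\in G$.}
\end{equation}
This prescribes the quadratic character of $\rho_n$ modulo each of the distinct primes $(\sigma^{-1}\rho_m)$. We also require $\rho_n$ to be totally positive, and congruent to $1$ modulo $8$ and modulo the finite primes above $\Sigma$. It is then a square at all places above $\Sigma$. The Chinese remainder theorem and Dirichlet's theorem supply such a $\rho_n$ generating a prime of degree one that is unramified over $K$, and this $\rho_n$ is admissible.

There are only finitely many functions $G\to\Ftwo$, so $s_{\rho_m}=s_{\rho_n}$ for some $m<n$. Call this function $s$, and take $\pi_1:=\rho_m$ and $\pi_2:=\rho_n$. Assertion (ii) and the cases $i=j$ of (i) hold by the definition of $s$. The case $(i,j)=(1,2)$ is \eqref{sequence}. Finally, Lemma \ref{recip}(ii) gives $[\sigma\pi_1/\pi_2]=[\sigma^{-1}\pi_2/\pi_1]=s(\sigma^{-1})=s(\sigma)$.
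\end{proof}

\section{Computing the Selmer group of the twist}

\begin{thm}\label{twist}
Let $\pi_1,\pi_2$ be as in Proposition \ref{pair}, and let $d:=\N_{M/K}(\pi_1\pi_2)$. Then $(x,P)\mapsto x+c(\pi_1\pi_2,P)$ is an isomorphism of $\Ftwo$-vector spaces
$$
\Sel_2(E)\oplus E[2]\;\xrightarrow{\ \sim\ }\;\Sel_2(E^d).
$$
\end{thm}

\begin{proof}
Let $\q_i$ be the prime of $K$ below $\pi_i$, and choose the embedding $\overline K\hookrightarrow\overline{K_{\q_i}}$ to induce the prime $(\pi_i)$ of $M$. We have $d\cO_K=\q_1\q_2$. At each $v\in\Sigma$, the element $d$ is a product of local norms of squares, so it is a square in $K_v$. Together with Lemma \ref{local}(i), this gives $\alpha_v(d)=\alpha_v(1)$ for all $v\ne\q_1,\q_2$. Thus both Selmer groups lie in
$$
R:=\{y\in H^1(K,E[2]):\res_v(y)\in\alpha_v(1)\text{ for all }v\ne\q_1,\q_2\}.
$$
By Lemma \ref{local}, a class $y\in R$ lies in $\Sel_2(E)$ exactly when it is unramified at both $\q_i$. It lies in $\Sel_2(E^d)$ exactly when $\res_{\q_i}(y)\in d\otimes E[2]$ for both $i$.

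We first note that $\res_{\q_i}(x)=0$ for every $x\in\Sel_2(E)$. Write the restriction of $x$ to $G_M$ as $b\otimes P+b'\otimes P'$, where $P,P'$ is a basis of $E[2]$. Since $x$ is unramified outside $\Sigma$, both $b$ and $b'$ have even valuation at all primes not above $\Sigma$. By Lemma \ref{recip}(i) they are squares in $M_{(\pi_i)}=K_{\q_i}$, as required.

Next we describe $R$. For $x\in\Sel_2(E)$ and $P_1,P_2\in E[2]$, put
\begin{equation}\label{class}
y=x+c(\pi_1,P_1)+c(\pi_2,P_2).
\end{equation}
Lemma \ref{corestriction} shows that $y\in R$ and that
$$
\res_{\q_i}(y)=\sum_{j=1}^2\sum_{\sigma\in G}\sigma\pi_j\otimes\sigma P_j.
$$
All the $\sigma\pi_j$ other than $\pi_i$ are units in $K_{\q_i}$, so the second component of $\res_{\q_i}(y)$ in \eqref{split} is $\pi_i\otimes P_i$. Given any class in $R$, there is therefore a unique pair $(P_1,P_2)$ such that subtracting $c(\pi_1,P_1)+c(\pi_2,P_2)$ makes it unramified at both $\q_i$. Hence every class in $R$ has a unique expression \eqref{class}.

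It remains to decide when $y\in\Sel_2(E^d)$. The only element of $d\otimes E[2]$ with second component $\pi_i\otimes P_i$ is $d\otimes P_i$, so the condition at $\q_i$ is $\res_{\q_i}(y)=d\otimes P_i$. Let $u$ be a nonsquare unit of $K_{\q_i}$. Since $d=\prod_{j,\sigma}\sigma\pi_j$, we have
\begin{align*}
\res_{\q_i}(y)-d\otimes P_i
&=\sum_{j,\sigma}\sigma\pi_j\otimes(\sigma P_j-P_i)\\
&=u\otimes\sum_{j,\sigma}s(\sigma)(\sigma P_j-P_i)\\
&=u\otimes B(P_1+P_2).
\end{align*}
For the second equality, the term $(j,\sigma)=(i,1)$ is zero on both sides, and in every other term $\sigma\pi_j$ equals $u^{s(\sigma)}$ modulo squares by Proposition \ref{pair}(i). For the third, each term $s(\sigma)P_i$ occurs twice, once for each $j$. As $B$ is invertible, $y\in\Sel_2(E^d)$ if and only if $P_1=P_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{twist} gives an element $d$ with $r_2(E^d)=r_2(E)+2$ that has odd valuation at a prime outside $\Sigma$. Since $\Sigma$ can be enlarged at will, infinitely many square classes arise.
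\end{proof}

\begin{rem}
The dimension of $E[2]$ mattered only in making $B$ invertible. For an abelian variety $A/K$ of dimension $g\ge1$, set $s_\pi(1):=0$ instead. The same argument then gives
$$
r_2(A^d)=r_2(A)+2g+\dim_{\Ftwo}\ker B.
$$
So the $2$-Selmer ranks of the quadratic twists of $A$ are unbounded, whatever the Galois action on $A[2]$. Compare \cite[Remark 3.3]{Yu17} and \cite[Theorem 3]{KY}, where the lower bounds come from rational $2$-torsion.
\end{rem}

\end{document}
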